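# Heat reduction by polymers in laminar boundary layer flow at all Weissenberg and Prandtl numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady boundary layer of a dilute Oldroyd-B solution on a heated flat plate. The stretching history and the normal stress of the polymers are retained, and no closure or similarity assumption is made. To first order in concentration, we prove that heat transport is lower than in a Newtonian fluid of the same zero-shear viscosity, for every Weissenberg number, every Prandtl number and every positive unheated starting length. The total drag is higher but, contrary to the effective-viscosity model, the wall friction is lower at every station. These results follow from a single inequality for the polymer force, and they extend to any number of relaxation modes. We also derive the limiting laws at small and large Weissenberg number.

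## I. Introduction

Long-chain polymers have been used for decades to lower the drag of turbulent flows, and the mechanism is fairly well understood [1]. Their effect on heat transport is less clear, even in sign. In Rayleigh–Bénard convection of water at moderate Rayleigh number, polymers were measured to lower the heat flux [2]. Simulations of convection without walls give an increase instead [3]. This points to the boundary layers as the origin of the reduction.

Benzi, Ching and Chu [4] therefore considered the Prandtl–Blasius layer with polymers. They froze the streamwise coordinate to obtain a similarity equation, omitted the normal stress, and estimated the shear stress from one representative molecule. Their numerical solutions, at Prandtl number 4.4, showed a space-dependent effective viscosity, a higher wall friction and a lower heat flux. They attributed the lower flux to the higher friction. A later study of finitely extensible polymers found heat reduction for large extensibility and enhancement for small extensibility [5,6]. Local-similarity solutions and simulations for such fluids are given in Refs. [7,8]. However, the Oldroyd-B layer on a flat plate has no similarity solution [9], and elastic effects near a leading edge have long been thought to be important [10]. To our knowledge, the sign of the change in heat transport has not been derived from the equations of motion.

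Here we derive it for the non-similar problem. We expand in the polymer concentration at arbitrary Weissenberg number, as has been done for channel flows [11]. We borrow the integration of the stress along streamlines [12,13], the weighting of momentum by the stream function [14], and the use of a reciprocal problem [15]. The new step is an inequality between the polymer force and the viscous force that it replaces.

The paper is arranged as follows. Section II sets up the equations and integrates the polymer stress exactly. In Section III we prove the inequality and the monotonicity properties needed to use it. In Section IV we show that heat transport and wall friction are always reduced while the total drag is always enhanced, and we obtain the size of these effects in two limits. Section V concludes.

## II. The Problem

A uniform stream of speed $U$, carrying unstretched polymers, meets a plate of length $L$. The solvent has kinematic viscosity $\nu$. The polymer stress is $(\nu_p/\tau)(R_{ij}-\delta_{ij})$, where $R_{ij}$ is the conformation tensor and $\tau$ is a constant relaxation time. With $\nu_0=\nu+\nu_p$ and thermal diffusivity $\kappa$, the parameters are

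$$\gamma=\frac{\nu_p}{\nu_0},\qquad {\rm Wi}=\frac{\tau U}{L},\qquad {\rm Re}=\frac{UL}{\nu_0},\qquad {\rm Pr}=\frac{\nu_0}{\kappa}.$$

We measure time in units of $\tau$, $x$ in units of $U\tau$, and $y$ in units of $\sqrt{\nu_0\tau}$. The plate is then $0<x<X=1/{\rm Wi}$. We scale $R_{xx}$ by ${\rm Re\,Wi}$ and $R_{xy}$ by $({\rm Re\,Wi})^{1/2}$. For ${\rm Re}\to\infty$, the incompressible velocity $\vec v=(u,v)$ obeys (see [9])

$$u\partial_xu+v\partial_yu=(1-\gamma)\partial_y^2u+\gamma(\partial_xR_{xx}+\partial_yR_{xy}),\tag{1}$$

$$\vec v\cdot\nabla R_{ij}-R_{kj}\partial_kv_i-R_{ik}\partial_kv_j=\delta_{iy}\delta_{jy}-R_{ij}.\tag{2}$$

At the wall Eq. (2) gives $R_{xy}=\partial_yu$, so the local friction is $S(x)=\partial_yu|_{y=0}$.

From now on the independent variables are $x$ and the stream function $\psi$, and $\partial_x$ is taken at fixed $\psi$. Let $x_a(x,\psi)$ be the position, a time $a$ earlier, of the particle now at $(x,\psi)$. A subscript $a$ or $s$ denotes evaluation at such an earlier position, so that $u_a=u(x_a,\psi)$. We define $G_a$ and $b_a$ along with $x_a$ by

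$$a=\int_{x_a}^x\frac{dx'}{u(x',\psi)},\qquad G_a=\int_0^a(\partial_\psi\ln u)_{a'}\,da',\qquad b_a=u_aG_a .\tag{3}$$

Differentiating the first relation with respect to $\psi$, and using $u_a=-\partial_ax_a$, gives

$$\partial_\psi x_a=-b_a,\qquad \partial_\psi u_a=\partial_ab_a .\tag{4}$$

The solution of Eq. (2) is $R_{ij}=\langle l_il_j\rangle$ [12]. Here $\langle\cdot\rangle=\int_0^\infty(\cdot)\,e^{-s}ds$, and $\vec l$ is the material line element that equalled the unit vector along $y$ a time $s$ earlier. The product $\vec l\cdot\nabla\psi$ is conserved and therefore equals $u_s$. The equation $dl_x/dt=\vec l\cdot\nabla u$ then becomes $d(l_x/u)/dt=u_s\,\partial_\psi\ln u$, so $l_x=ub_s$. Hence

$$R_{xx}=uP,\qquad R_{xj}\partial_j\psi=uB,\qquad P=u\langle b_s^2\rangle,\qquad B=\langle u_sb_s\rangle .$$

Since $dx\,dy=dx\,d\psi/u$, Eq. (1) takes the form

$$\partial_xu=(1-\gamma)\,\partial_\psi(u\partial_\psi u)+\gamma F,\qquad F=\partial_xP+\partial_\psi B .\tag{5}$$

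Moving along a streamline gives $u\partial_xu_s=-\partial_su_s$ and $u\partial_xG_s=\partial_\psi\ln u-\partial_sG_s$. With Eq. (4) we find

$$\partial_x(ub_s^2)=b_s^2\partial_xu+2b_s(u_s\partial_\psi\ln u-\partial_sb_s),\qquad \partial_\psi(u_sb_s)=u_s^2\partial_\psi G_s+2b_s\partial_sb_s .$$

The terms in $\partial_sb_s$ cancel in the sum. Thus $F=\langle F_s\rangle$, where

$$F_s=b_s^2\,\partial_xu+u_s^2\,(2G_s\partial_\psi\ln u+\partial_\psi G_s).\tag{6}$$

The plate is slightly heated on $x_h<x<X$, with $x_h>0$ arbitrary. The normalized temperature satisfies

$$\partial_x\theta={\rm Pr}^{-1}\partial_\psi(u\partial_\psi\theta),\qquad \theta(x_h,\psi)=0,\qquad\theta(x,0)=1 .\tag{7}$$

The total heat flux and the total drag are

$$Q=\int_0^\infty\theta(X,\psi)\,d\psi,\qquad D=\int_0^\infty(1-u+\gamma P)\,d\psi .\tag{8}$$

Here $D$ is the deficit of momentum flux, so it includes any force exerted at the leading edge. It satisfies $dD/dx=S$. As in Ref. [4], we compare with a Newtonian fluid of the same $\nu_0$ and Pr, denoted by a subscript 0. The mean Nusselt number then obeys ${\rm Nu}/{\rm Nu}_0=Q/Q_0$.

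We now write the velocity as $u+\gamma w+\cdots$ and expand $Q=Q_0+\gamma Q_1+\cdots$, and likewise $S$ and $D$. Henceforth $u$ is the Blasius flow:

$$u=\phi'(\xi),\qquad z\equiv\psi/\sqrt x=\phi(\xi),\qquad 2\phi'''+\phi\phi''=0,$$

with $\alpha=\phi''(0)\approx0.332$, and $u=1$ for $x\le0$. The correction satisfies

$$\partial_xw=\partial_\psi^2(uw)+F-\partial_xu,\tag{9}$$

where $F$ is evaluated on the Blasius flow. As usual, solutions of the linear problems are understood to be smooth in $y$ up to the wall and to decay rapidly at large $y$. In particular, $w$ and $\partial_xw$ are $O(\psi^{1/2})$ at the wall.

Equation (9) needs a condition at the leading edge, since it admits free eigenfunctions such as $\partial_xu$, which shifts the origin [16]. The full equation (5) implies

$$\frac{d}{dx}\int_0^\infty\psi(1-u+\gamma P)\,d\psi=\frac{1-\gamma}{2}+\gamma\int_0^\infty B\,d\psi .$$

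A force concentrated at the edge does not feed this moment, because the weight $\psi$ vanishes there. Accordingly we introduce

$$Y(x,\psi)=-\int_0^\psi\psi'\,w(x,\psi')\,d\psi'\tag{10}$$

and require $Y\to0$ uniformly as $x\to0$. Thus $w$ is the response to the polymer force alone.

## III. Calculations

We begin with a property of the Blasius profile. Let

$$m=\psi\,\partial_\psi\ln u=\frac{\phi\phi''}{\phi'^2},\qquad \mu=1-2m,$$

so that $\partial_xu=-mu/2x$. For $x\le0$ we have $m=0$ and $\mu=1$. The Blasius equation gives $(\mu\phi'^2)'=\phi^2\phi''>0$, whence $0<m<1/2$. It also gives

$$m'=\frac{\phi''}{\phi'^3}H,\qquad H=\mu\phi'^2-\tfrac12\phi^2\phi',\qquad H'=\phi\phi'^2\left(\tfrac m2-1\right)<0 .$$

Since $H(0)=0$, we have $m'<0$. Therefore $\mu$, like $u$, increases from 0 to 1 as $z$ goes from 0 to $\infty$. Finally, $\partial_xu=\partial_\psi(u\partial_\psi u)$ gives the first moment of the viscous force:

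$$-\int_0^\psi\psi'\,\partial_xu\,d\psi'=\tfrac12\mu u^2 .\tag{11}$$

We next bound the same moment of the polymer force. Inserting $\psi G_s=\int_0^sm_a\,da$ into Eq. (6) gives

$$-\psi F_s=\psi|\partial_xu|\,b_s^2+\mu u_sb_s+\tfrac12u_s^2\int_0^s\partial_\psi\mu_a\,da .\tag{12}$$

By Eq. (4), $z_a=\psi/\sqrt{x_a}$ increases with $\psi$, where we put $z_a=\infty$ if $x_a\le0$. Hence $\partial_\psi u_a\ge0$ and $\partial_\psi\mu_a\ge0$, and all three terms in Eq. (12) are non-negative.

Particles decelerate, so $u_s\ge u_a$ for $s\ge a$. By Eq. (4), the second term therefore satisfies

$$\mu u_sb_s=\mu u_s\int_0^s\partial_\psi u_a\,da\ \ge\ \tfrac12\int_0^s\mu\,\partial_\psi(u_a^2)\,da .\tag{13}$$

For the third term we use the scale invariance of the Blasius flow. It implies $u_a=V(z,a/x)$, with $V$ non-decreasing in its second argument. Wherever $\partial_\psi\mu_a\neq0$ we have $0<x_a\le x$. Tracing the particle back from $x_a$ then gives

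$$u_s=V\!\left(z_a,\frac{s-a}{x_a}\right)\ge V\!\left(z_a,\frac{s-a}{x}\right).$$

At fixed $x$, $a$ and $s$, we change the integration variable from $\psi'$ to $\zeta=z_a$. Its range is $(0,z_a)$, which contains $(0,z)$. Thus

$$\int_0^\psi u_s^2\,\partial_\psi\mu_a\,d\psi'\ \ge\ \int_0^{z}V\!\left(\zeta,\frac{s-a}{x}\right)^{2}d\mu(\zeta)=\int_0^\psi u_{s-a}^2\,\partial_\psi\mu\,d\psi' .\tag{14}$$

We integrate Eq. (14) over $0<a<s$ and replace $a$ by $s-a$ on the right. The bounds (13) and (14) then combine into the exact derivative $\frac12\partial_\psi(\mu u_a^2)$, and so

$$-\int_0^\psi\psi'F_s\,d\psi'\ \ge\ \frac\mu2\int_0^su_a^2\,da+\int_0^\psi\psi'|\partial_xu|\,b_s^2\,d\psi' .$$

We average over $s$, using $\langle\int_0^su_a^2\,da\rangle=\langle u_s^2\rangle$, and subtract Eq. (11). This gives the central inequality, valid for all $x,\psi>0$:

$$I\equiv\int_0^\psi\psi'(\partial_xu-F)\,d\psi'\ \ge\ \frac\mu2\left(\langle u_s^2\rangle-u^2\right)+\int_0^\psi\psi'|\partial_xu|\langle b_s^2\rangle\,d\psi'\ >\ 0 .\tag{15}$$

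The function $I$ is also bounded. Along a streamline $m\,dt=2x\,d(1/u)$, so $\psi G_s\le2x/u$ and $\psi|\partial_xu|b_s\le1/2$. Equation (4) gives $\int_0^\infty b_s\,d\psi=s$. The three terms of Eq. (12) thus have integrals over $\psi$ of at most $s/2$, $s$ and $s/2$. Hence $I\le2$.

We now turn to the velocity. Multiplying Eq. (9) by $-\psi$ and integrating gives a closed equation for $Y$:

$$\partial_xY={\cal L}Y+I,\qquad {\cal L}Y=\psi^2\partial_\psi\!\left(\frac{u\,\partial_\psi Y}{\psi^2}\right),\qquad Y(x,0)=0 .\tag{16}$$

It has no zeroth-order term, and at $\psi=\infty$ it reduces to $\partial_xY=I$. Suppose that $Y$ had a non-positive minimum over $[\delta,X]\times[0,\infty]$ at a point with $x>\delta$ and $\psi>0$. There $\partial_xY\le0$ and ${\cal L}Y\ge0$, which contradicts $I>0$. Letting $\delta\to0$ gives $Y\ge0$, and the same argument then excludes zeros. Therefore

$$Y(x,\psi)>0\qquad\text{for all }x,\psi>0 .\tag{17}$$

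The solution is unique by the maximum principle [17]. It is obtained as the increasing limit of solutions on rectangles with zero boundary values. These stay below the supersolutions $2x$ and $K\psi^{3/2}x^{1/4}$, with $K$ a large constant, because

$$(\partial_x-{\cal L})\,\psi^{3/2}x^{1/4}=\tfrac14z^{3/2}+\tfrac32\left(\tfrac32-m\right)u\,z^{-1/2}$$

has a positive lower bound.

Finally we treat the temperature. Let $\theta$ now denote the Newtonian solution of Eq. (7), and let $\chi$ solve the reciprocal problem

$$-\partial_x\chi={\rm Pr}^{-1}\partial_\psi(u\partial_\psi\chi),\qquad\chi(X,\psi)=1,\qquad\chi(x,0)=0 .$$

The gradients $q=-u\partial_\psi\theta$ and $\omega=u\partial_\psi\chi$ satisfy

$$\partial_xq=\frac{u}{\rm Pr}\partial_\psi^2q-\frac{m}{2x}q,\qquad-\partial_x\omega=\frac{u}{\rm Pr}\partial_\psi^2\omega+\frac{m}{2x}\omega,\tag{18}$$

with $\partial_\psi q=\partial_\psi\omega=0$ at the wall. The step data at $x_h$ and $X$ are limits of smooth data for which $q$ and $\omega$ are non-negative and non-increasing in $\psi$. The maximum principle gives $q,\omega>0$ for $x_h<x<X$.

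Both functions also remain non-increasing in $\psi$. For $q$, note that $\theta$ is invariant under $(x,\psi,x_h)\to(\lambda^2x,\lambda\psi,\lambda^2x_h)$, so

$$2x\,\partial_x\theta=-\psi\,\partial_\psi\theta-2x_h\frac{\partial\theta}{\partial x_h}.$$

The first term on the right is positive because $q>0$. The second is non-negative by the comparison principle, since a later start of the heating lowers the temperature. Hence $\partial_\psi q=-{\rm Pr}\,\partial_x\theta\le0$.

For $\omega$, the derivative $n=\partial_\psi\omega$ vanishes at the wall and obeys

$$-\partial_xn={\rm Pr}^{-1}\partial_\psi(u\partial_\psi n)+\frac{m}{2x}n+\frac{\partial_\psi m}{2x}\,\omega .$$

The last term is negative, so $n\le0$. We conclude that

$$q\omega>0,\qquad\partial_\psi(q\omega)\le0 .\tag{19}$$

## IV. Results and Discussions

Our main result is that *$Q_1<0$ for every ${\rm Wi}>0$, every ${\rm Pr}>0$ and every $0<x_h<X$.* To prove it, we note that the temperature correction $\theta_1$ vanishes at $x_h$ and at the wall, and satisfies

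$$\partial_x\theta_1={\rm Pr}^{-1}\partial_\psi(u\partial_\psi\theta_1+w\,\partial_\psi\theta).$$

Multiplying by $\chi$ and integrating by parts gives

$$Q_1=\frac1{\rm Pr}\int_{x_h}^X\!\!\int_0^\infty\frac{q\omega}{u^2}\,w\,d\psi\,dx .\tag{20}$$

This is finite. Indeed, $|w|/u$ is bounded on the heated segment, $\int_0^\infty q\,d\psi/u=1$, and $\omega\le\omega(x,0)$, while $\int_{x_h}^X\omega(x,0)\,dx={\rm Pr}\int_0^\infty[1-\chi(x_h,\psi)]\,d\psi$.

We substitute $w=-\partial_\psi Y/\psi$ and integrate by parts once more. The wall term vanishes because $Y=O(\psi^{5/2})$. Equations (17) and (19) then give

$$Q_1=\frac1{\rm Pr}\iint Y\,\partial_\psi\!\left(\frac{q\omega}{\psi u^2}\right)d\psi\,dx\ \le\ -\frac1{\rm Pr}\iint\frac{Yq\omega}{\psi^2u^2}\,d\psi\,dx\ <\ 0 .\tag{21}$$

By superposition of steps, the reduction holds for any non-decreasing wall temperature that departs from the ambient value at some $x_h>0$.

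Equation (17) also determines the change in the flow. The height of a streamline, $y=\int_0^\psi d\psi'/u$, has the correction

$$y_1=-\int_0^\psi\frac{w}{u^2}\,d\psi'=\frac{Y}{\psi u^2}+\int_0^\psi\frac{(1+2m)Y}{\psi'^2u^2}\,d\psi'>0 .\tag{22}$$

Every streamline is pushed outward, so the throughput below any height is reduced. From Eq. (8), the total drag is enhanced:

$$D_1=\int_0^\infty P\,d\psi+\int_0^\infty\frac{Y}{\psi^2}\,d\psi>0 .\tag{23}$$

In contrast, *the local friction is reduced at every station:*

$$S_1(x)<0\qquad\text{for all }x>0 .\tag{24}$$

To see this, let $p=u\,\partial_\psi Y/\psi^2=-uw/\psi$. Since $u^2\simeq2S\psi$ near the wall, $p(x,0)=-S_1$. Equation (16) reads

$$\partial_\psi p=(\partial_xY-I)/\psi^2 .\tag{25}$$

As $\psi\to0$ we have $b_s\simeq s\,\partial_\psi u$, so Eq. (15) bounds $I$ below by a positive multiple of $\psi^{3/2}$. Meanwhile $\partial_xY=O(\psi^{5/2})$. Thus $p$ strictly decreases away from the wall. If $p(x,0)\le0$, then $p$ and hence $Y$ would be negative near the wall, contradicting Eq. (17).

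The first-order correction is linear in the polymer stress. For Rouse or Zimm chains it is therefore a sum of single-mode corrections with positive weights, and the signs in Eqs. (21)–(24) persist.

These results confirm part of the picture of Ref. [4] and correct another part. The ratio $R_\perp=\langle u_s^2\rangle/u^2$ is the conformation across the streamlines, and it exceeds 1 because decelerating streamlines spread apart. Equation (15) says that the first moment of the polymer force is at least that of a viscosity $\nu_pR_\perp$. This is a precise sense in which the effective viscosity is increased, and it resembles the effective viscosity of drag-reduction theory [1].

However, $S/S_0$ is the friction ratio that exceeds 1 in Ref. [4], and here it is below 1. Higher wall friction is thus not the cause of the heat reduction. Since $D_1>0$ and $dD_1/dx<0$, all of the extra drag is exerted at the leading edge.

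The leading edge also matters for the heat flux: $Q_1\to-\infty$ as $x_h\to0$, for every Wi and Pr. To prove this, consider small $x$ and $\psi$ of order $x^{5/2}$. There $u$ is of order $x$, while $|\partial_xu|$ and the travel time from the edge are of order one. For $s$ larger than this time, $u_s=1$ and $\psi G_s$ is of order one. The integral in Eq. (15), taken over $\frac14<\psi'/x^{5/2}<\frac12$, then gives $I\ge c_0>0$ for $\psi\ge x^{5/2}/2$.

Let $\beta\ge0$ be smooth, supported in $[\frac12,3]$ and equal to 1 on $[1,2]$. The operator $\partial_x-{\cal L}$ applied to $x^4\beta(\psi/x^{5/2})$ is bounded for small $x$. A small multiple of this function is therefore a subsolution of Eq. (16). So $Y\ge c_1x^4$ for $1\le\psi/x^{5/2}\le2$ and $x\le x_*$, with some $x_*<X/2$. Equations (19) and (21) give

$$-Q_1\ \ge\ c_2\int_{x_h}^{x_*}x^{-1/2}\,(q\omega)(x,2x^{5/2})\,dx .$$

The function $\omega$ does not depend on $x_h$, and $\omega(x,2x^{5/2})\ge\omega(x,1)$. The latter is bounded below for $0<x<X/2$, because $\omega$ is a positive supersolution of a uniformly parabolic equation near $\psi=1$. As $x_h\to0$, $q$ tends to the self-similar Pohlhausen gradient, which is of order $x^{-1/2}$. Fatou's lemma then gives the divergence. The heat reduction per unit concentration thus grows without bound as the heating approaches the edge, an effect absent from a local-similarity model.

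We finally evaluate the effects in two limits, at fixed Pr and $x_h/X$. These are leading-order asymptotic calculations, and the proofs above do not rely on them.

For ${\rm Wi}\gg1$, the force is concentrated in the layer $\psi\sim x^{5/2}$. There $u=(2\alpha\psi)^{1/2}x^{-1/4}$, and the travel time from the edge is $t=4x/5u$, so that $\psi=8x^{5/2}/(25\alpha t^2)$. Only $s>t$ contributes, with $u_s=1$, $G_s=t/2\psi$ and $\int_0^s\mu_a\,da=s-t$. Equation (12) gives

$$-\psi F=\frac{3te^{-t}}{10\psi},\qquad I=\tfrac35e^{-t}.$$

The term $\partial_xY$ is negligible in Eq. (25), whence

$$p=\frac{15\alpha}{4}\,x^{-5/2}\int_0^tt'e^{-t'}dt' .$$

Also $\int P\,d\psi=\frac52\alpha x^{-3/2}$, which dominates Eq. (23). With $S_0=\alpha/\sqrt x$ and $D_0=2\alpha\sqrt x$, we obtain at the end of the plate

$$\frac S{S_0}\simeq1-\frac{15}4\gamma{\rm Wi}^2,\qquad\frac D{D_0}\simeq1+\frac54\gamma{\rm Wi}^2 .\tag{26}$$

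These two independent evaluations satisfy $dD_1/dx=S_1$.

Across the layer, $y_1=\int p\,\psi u^{-3}d\psi=3/(2\alpha\sqrt x)$. The polymers thus act as a stagnant film of thickness $\gamma y_1$, and Eq. (20) becomes

$$\frac{\rm Nu}{{\rm Nu}_0}\simeq1-\frac{3\gamma}{2\alpha\,{\rm Pr}\,Q_0}\int_{x_h}^X\frac{q(x,0)\,\omega(x,0)}{\sqrt x}\,dx .\tag{27}$$

By scale invariance, this reduction is proportional to $\gamma{\rm Wi}$.

For ${\rm Wi}\ll1$, expanding in $s$ at large $x$ gives

$$P\simeq2u(\partial_\psi u)^2,\qquad B\simeq u\partial_\psi u-3u\,\partial_xu\,\partial_\psi u-u^2\partial_x\partial_\psi u .$$

The moment $\int\psi P\,d\psi$ is constant to leading order. Using $\partial_xu=\partial_\psi(u\partial_\psi u)$, we find

$$I(x,\infty)\simeq\int_0^\infty(B-u\partial_\psi u)\,d\psi\simeq-\int_0^\infty u\,\partial_xu\,\partial_\psi u\,d\psi=\frac{S_0^2}2=\frac{\alpha^2}{2x}.$$

Hence $Y(x,\infty)\simeq\frac12\alpha^2\ln x$. This growth is carried by the slowest eigenfunction $\partial_xu$, whose moment is given by Eq. (11); logarithms of this origin are familiar from Ref. [16]. It follows that $w\simeq\alpha^2\ln x\,\partial_xu$, and the flow is the Blasius flow at $x+\gamma\alpha^2\ln x$. Therefore

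$$1-\frac S{S_0}\simeq\frac D{D_0}-1\simeq\frac{\alpha^2}2\gamma{\rm Wi}\ln\frac1{\rm Wi},\qquad Q_1\simeq\alpha^2\ln X\,(\partial_X+\partial_{x_h})Q_0 ,\tag{28}$$

with relative errors of order $1/\ln(1/{\rm Wi})$. The heat reduction now scales as $\gamma{\rm Wi}\ln(1/{\rm Wi})$.

## V. Summary and Conclusions

We have determined the sign of the effect of Hookean polymers on the flat-plate boundary layer directly from the Oldroyd-B boundary layer equations. The first moment of the polymer force always exceeds that of the equivalent viscous force. As a result the streamlines move outward, the wall friction falls, the total drag rises and heat transport is reduced, at all Weissenberg and Prandtl numbers. The heat reduction seen numerically in the model of Ref. [4] is thereby established without its closure or its similarity approximation, while the accompanying rise in local friction is reversed.

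The results concern the first-order term in concentration, and we have not proved that the expansion converges. By Eq. (26) it is not uniform within a distance of order $\gamma^{1/2}U\tau$ of the leading edge, so the heating should begin beyond that region. Stretch-dependent relaxation and finite extensibility are not covered, and the latter can reverse the effect [5]. For long flexible chains, the results support the view that the heat reduction measured in convection [2] originates in the boundary layers.
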